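\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rad}{rad}

\title[Sidon sets, invariant subsets and weak mixing]{Sidon sets and non weakly mixing operators without invariant subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an operator $T$ such that every nonzero vector is hypercyclic for $T$, while $T\oplus T$ is not even cyclic. This answers a question of Grivaux. The construction works on $\ell_1$, on $c_0$ and on every nonreflexive Banach space with an unconditional basis. Moreover, a finite set $J$ is Sidon if and only if, for some $M$, every nonzero vector is disjoint hypercyclic for $\{T^{M+j}:j\in J\}$.
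\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a bounded operator on a separable Banach space $X$. A vector is hypercyclic for $T$ if its orbit is dense, and cyclic if its orbit spans a dense subspace. Thus $T$ has no nontrivial closed invariant subset exactly when all nonzero vectors are hypercyclic. We refer to \cite{BMbook,GEP} for background on linear dynamics.

After Enflo's solution of the invariant subspace problem for Banach spaces \cite{Enf}, Read \cite{Read} found an operator without nontrivial closed invariant subsets on $\ell_1$. Grivaux and Roginskaya \cite{GR} extended this result to a large class of nonreflexive spaces, which includes $c_0$.

A second well known counterexample concerns weak mixing, that is, the hypercyclicity of $T\oplus T$. By a theorem of B\`es and Peris \cite{BP99}, this property is equivalent to the Hypercyclicity Criterion. De la Rosa and Read \cite{DR} showed that a hypercyclic operator need not be weakly mixing, and Bayart and Matheron \cite{BM07,BM09} gave examples on classical spaces. Grivaux \cite[Question 3.1]{Gri} asked whether one operator can be a counterexample to both problems.

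\medskip
\textbf{Question A.} Is there an operator $T$ on a Banach space such that every nonzero vector is hypercyclic for $T$ and $T\oplus T$ is not hypercyclic?
\medskip

In the same paper she proved that the operators of Read's type without nontrivial closed invariant subsets, in particular those of \cite{Read,GR}, are all weakly mixing.

The failure of weak mixing has an arithmetic side. Recall that a set of integers is Sidon if a sum of two of its elements determines the summands up to order. Sidon type sequences were brought into the subject in \cite{BM09}. Cardeccia \cite{Car} then proved that $J\cup\{0\}$ is Sidon if and only if the powers $\{T^j:j\in J\}$ of some non weakly mixing operator are disjoint hypercyclic. His idea is that an orbit can be prescribed freely along large dilates of a Sidon set without creating weak mixing. This suggests a stronger form of Question A.

\medskip
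\textbf{Question B.} Can every nonzero vector be disjoint hypercyclic for several powers of a non weakly mixing operator? Which patterns of exponents are possible, up to translation?
\medskip

In Theorem \ref{main} we answer Question A affirmatively. In Theorem \ref{powers} we answer Question B: the possible patterns are exactly the Sidon sets, and one operator realizes all of them. The times that move the vectors to their targets are placed on dilated Sidon sets, as in \cite{Car}. The difference is that we have to control all orbits, whereas \cite{BM07,BM09,Car} prescribe a single one.

Section \ref{prelim} contains the definitions and two facts about Sidon sets. In Section \ref{construction} we state the main theorem and carry out the construction, which is algebraic. In Section \ref{orbits} we realize it on a Banach space and finish the proof. Section \ref{disjoint} deals with the powers of the operator.

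\section{Preliminaries}\label{prelim}

Spaces are over $\K=\mathbb R$ or $\mathbb C$, and $\N=\{1,2,\dots\}$. Following \cite{Ber,BP07}, given a finite nonempty $J\subseteq\N$, a vector $x$ is disjoint hypercyclic for $\{T^j:j\in J\}$ if $\{(T^{j\nu}x)_{j\in J}:\nu\in\N\}$ is dense in $X^J$. The family is disjoint hypercyclic if it has such a vector. The next result is needed only in Section \ref{disjoint}.

\begin{theorem}[{\cite[Theorem 3.3]{Car}}]\label{cardeccia}
If $\{T^j:j\in J\}$ is disjoint hypercyclic and $J\cup\{0\}$ is not Sidon, then $T$ is weakly mixing.
\end{theorem}

Our obstruction to weak mixing is the one used by Bayart and Matheron \cite{BM07}.

\begin{proposition}\label{obstruction}
Suppose that $B$ is a nonzero bounded bilinear form on $X$ with $B(Tx,y)=B(x,Ty)$ for all $x,y$. Then $T\oplus T$ is not cyclic.
\end{proposition}

\begin{proof}
The functional $(v,w)\mapsto B(v,y)-B(x,w)$ vanishes on the orbit of $(x,y)$. If $(x,y)$ were cyclic, we would get $B(x,\cdot)=0$, and hence $B(T^nx,\cdot)=0$ for all $n$. Since $x$ would be cyclic for $T$, this would give $B=0$.
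\end{proof}

\begin{definition}
A finite nonempty set $J\subseteq\N$ is strongly Sidon if each element of $J\cup(J+J)$ has only one representation, up to order, as a sum of any number of elements of $J$ (repetitions allowed).
\end{definition}

For instance, $\{1\}$ and $\{3,4\}$ are strongly Sidon, but $\{1,3\}$ is not.

\begin{lemma}\label{sidon}
\begin{enumerate}
\item If $J\subseteq\N\cup\{0\}$ is a finite nonempty Sidon set and $M>2\max J$, then $M+J$ is strongly Sidon.
\item If $J_1,\dots,J_K$ are strongly Sidon, there are $q_1,\dots,q_K\in\N$ such that the sets $q_lJ_l$ are pairwise disjoint and their union is strongly Sidon.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A sum of $k$ elements of $M+J$ is at least $kM$, and it is less than $(k+1)M$ if $k\le2$. So the number of terms is determined, and the Sidon property determines the terms.

(2) Put $G=1+4\max\bigcup_lJ_l$ and $q_l=G^{K+1}+G^l$. Consider two equal sums of terms $q_lj$, $j\in J_l$, one of which has at most two terms. Let $k_l$ and $k_l'$ be the sums of the numbers $j$ attached to $q_l$ on each side. The common value is at most $(G-1)G^{K+1}$, so $0\le k_l,k_l'<G$. The integer $\sum_l(k_l-k_l')G^l$ is a multiple of $G^{K+1}$ and has modulus less than $G^{K+1}$. Hence it vanishes, and $k_l=k_l'$ for all $l$. As each $J_l$ is strongly Sidon, both sums involve the same pairs $(l,j)$ with the same multiplicities.
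\end{proof}

We work on spaces of the kind considered in \cite{GR}.

\begin{definition}
A normalized Schauder basis $(\zeta_i)_{i\ge1}$ of a Banach space $Z$ is summing if $\sum_i\zeta_i^*(x)$ converges for every $x\in Z$. A separable Banach space is admissible if it has a complemented subspace isomorphic to $\ell_p(Z)$, $1\le p<\infty$, or to $c_0(Z)$, for some $Z$ with a summing basis.
\end{definition}

The spaces $\ell_1$, $c_0$ and the James space have summing bases. So the $\ell_2$-sum of James spaces is admissible, and so is every separable space containing a complemented copy of $\ell_1$ or, by Sobczyk's theorem, a copy of $c_0$. This covers $L_1[0,1]$, $C[0,1]$ and, by a theorem of James, every nonreflexive space with an unconditional basis (see \cite{LT}).

\section{A non weakly mixing operator for which every nonzero vector is hypercyclic}\label{construction}

In this section we state the main theorem and build the objects needed for its proof.

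\begin{theorem}\label{main}
Every admissible space supports an operator $T$ such that every nonzero vector is hypercyclic for $T$ and $T\oplus T$ is not cyclic.
\end{theorem}

It follows from Proposition \ref{obstruction} and the next result, applied with $J=\{1\}$.

\begin{theorem}\label{technical}
Every admissible space $X$ supports an operator $T$ such that
\begin{enumerate}
\item there is a nonzero bounded bilinear form $B$ on $X$ with $B(Tx,y)=B(x,Ty)$;
\item for every strongly Sidon set $J$, every nonzero vector is disjoint hypercyclic for $\{T^j:j\in J\}$.
\end{enumerate}
\end{theorem}

The operator will be multiplication by $z$ on a completion of $\K[z]$. We take the following scheme from \cite{Read,GR}. One arranges that $z^a$ is close to $1$ and that the monomials of degree slightly above some $N>a$ are negligible. A finite rank map $Q$ sends a given $x\neq0$ to a polynomial with a large coefficient of low degree, so that $p\,Qx\equiv z^a$ modulo $z^N$ for some polynomial $p$. Finally, some power $T^c$ imitates $p\,Q$. Lay-off intervals, working intervals and the absorption of a complementary subspace also come from those papers.

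This scheme conflicts with (1). Because of the relation $0+2a=a+a$, the form satisfies $B(1,z^{2a})=B(z^a,z^a)$, so $z^{2a}$ cannot be small. For a similar reason the vectors $z^{a+c}$, with $c$ an earlier time, cannot all be small, although $T^c$ has to remain under control near $z^a$. To deal with this we add formal generators $u_r$, which model the future monomials $z^a$ lying within $1/r$ of $1$. We then make $z^cu_r$ close to a polynomial that the form cannot distinguish from it.

\medskip
\textbf{The setting.}
Let $\cP=\K[z]$ and let $\cM$ be the free $\cP$-module with generators $u_0,u_1,\dots$. We identify $u_0$ with $1$ and put $\cM_R=\bigoplus_{r\le R}\cP u_r$. The monomial $z^su_r$ has degree $s$. We write $|x|$ for the sum of the moduli of the coefficients of $x\in\cM$, and $\pi_Mx$ for its part of degree less than $M$.

We shall define vectors
\begin{equation}\label{shape}
f_{r,s}=\alpha_{r,s}z^su_r+h_{r,s}\qquad(r,s\ge0),
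\end{equation}
where $\alpha_{r,s}>0$, $h_{r,s}\in\cP$, $\deg h_{r,s}\le s$ and $\deg h_{0,s}<s$. Thus
\[F(R,M)=\{f_{r,s}:r\le R,\ s<M\}\]
is a basis of $\pi_M\cM_R$, and the $f_s:=f_{0,s}$ form a basis of $\cP$. We denote by $\|\cdot\|_1$ the $\ell_1$-norm with respect to the basis $(f_{r,s})$. Each basis vector will be assigned one of four types: initial, copy, working or lay-off. A lay-off vector is always of the form $z^su_r/\omega$, and $\omega=\|z^su_r\|_1$ is its \emph{weight}.

By a \emph{form} on $\cM_R$ we mean a symmetric bilinear form with $B(zx,y)=B(x,zy)$. To give a form is the same as to give its moments $b_{rr'}=b_{r'r}$, where
\[B(z^iu_r,z^ju_{r'})=b_{rr'}(i+j).\]
We set $b_{rr'}(s)=0$ for $s<0$. We call $B$ an \emph{$M$-form} if, for all $r,r'$, we have $b_{rr'}(0)=1$ and $b_{rr'}(s)=0$ for $s\ge M$. In that case the submodule $\rad B=\{x:B(x,\cdot)=0\}$ contains $z^M\cM_R$.

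The construction depends on numbers $1\le\Lambda_0\le\Lambda_1\le\cdots$, which will be determined by $X$. Put $\eps_n=2^{-n}\Lambda_n^{-2}$ and
\[(\rho_n)_{n\ge1}=(1,\ 2,1,\ 3,2,1,\ 4,3,2,1,\dots),\qquad R_n=\max_{m\le n}\rho_m,\qquad R_0=0.\]
A \emph{task} is a pair $(J,(P_j)_{j\in J})$, where $J$ is strongly Sidon and the $P_j$ are polynomials with coefficients in a fixed countable dense subfield of $\K$. We fix an enumeration of the tasks.

At the beginning of step $n\ge1$ we have an integer $\xi_n$, the vectors $F(R_{n-1},\xi_n)$, a $\xi_n$-form on $\cM_{R_{n-1}}$ and finite sets $C_0,\dots,C_{n-1}\subseteq\N$. The elements of these sets are the \emph{old times}. We assume that every old time $c$ satisfies
\begin{equation}\label{old}
c\le\xi_n,\ \text{ and }f_{r,s}\text{ is a lay-off vector if }r\le R_{n-1},\ \xi_n-c\le s<\xi_n.
\end{equation}
We start with $\xi_1=1$, the lay-off vector $f_0=1$, the form $(p,q)\mapsto p(0)q(0)$ and $C_0=\{1\}$.

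If $r=\rho_n$ exceeds $R_{n-1}$, we put $t_r=\xi_n$ and define the \emph{initial vectors}
\[f_{r,s}=rz^s(u_r-1),\qquad 0\le s<t_r.\]
We extend the form to $\cM_{R_n}$ by substituting $1$ for $u_r$, so that these vectors lie in its radical. In either case we now have a $\xi_n$-form $B_n$ on $\cM_{R_n}$, with moments $b_{rr'}$.

Within step $n$ we write $\xi,\rho,R$ for $\xi_n,\rho_n,R_n$. The objects $a,N,\mu,\sigma,\lambda$ defined below will later carry the subscript $n$.

\medskip
\textbf{First half of step $n$.}
Let $k$ be a large integer and put
\[L=3k\xi,\qquad a=2L,\qquad N=2a+\xi,\qquad \omega(j)=\min\{4^k,2^{j/\xi-k}\}.\]
Note that $\omega(j)=4^k$ for $j\ge L$. Let $\sigma(p+qu_\rho)=p+z^aq$ for $p,q\in\cP$. For $r\le R$ define
\begin{align*}
f_{r,s}&=z^su_r/\omega(s)&&\text{if }\xi\le s<N,\text{ and }r\ge1\text{ or }s<a,\\
f_{a+j}&=\sigma f_{\rho,j}&&\text{if }0\le j<a+\xi.
\end{align*}
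The $f_{a+j}$ with $j<\xi$ are the \emph{copy vectors} of step $n$. The other vectors just defined are lay-off vectors. In particular,
\begin{equation}\label{return}
f_a=\rho\,(z^a-1).
\end{equation}

Let $B_n'$ be the $N$-form whose moments are, for $r,r'\ge1$,
\begin{align*}
b'_{00}(s)&=b_{00}(s)+b_{\rho0}(s-a)+b_{\rho\rho}(s-2a),\\
b'_{0r}(s)&=b_{0r}(s)+b_{\rho r}(s-a),\\
b'_{rr'}(s)&=b_{rr'}(s).
\end{align*}
Let $\Phi$ be the linear map on $\pi_N\cM_R$ that fixes $F(R,\xi)$, sends $f_{a+j}$ to $f_{\rho,j}$ for $j<\xi$, and annihilates the other basis vectors.

\begin{lemma}\label{first}
The following hold if $k$ is large enough.
\begin{enumerate}
\item $\sum_{f,f'\in F(R,N)}|B_n'(f,f')-B_n(\Phi f,\Phi f')|\le\eps_n$.
\item Let $c$ be an old time. For the vectors $f=f_{r,s}$, other than copy vectors, with $r\le R$ and $\xi\le s+c<N$, we can write
\begin{equation}\label{shift}
z^cf=\beta(f)f_{r,s+c}+e(f),\qquad 0\le\beta(f)\le2,\qquad\sum_f\|e(f)\|_1\le\eps_n.
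\end{equation}
Moreover, $\beta(f)=0$ if $s<\xi$ or if $f_{r,s+c}$ is a copy vector.
\end{enumerate}
\end{lemma}

\begin{proof}
Implied constants do not depend on $k$.

(1) Let $V$ be the span of the monomials $z^ju_r$ and $z^{a+j}$ with $j<L$, $r\le R$. Define $\kappa$ on $V$ by $\kappa(z^ju_r)=z^ju_r$ and $\kappa(z^{a+j})=z^ju_\rho$. Since $a=2L$, the definition of the moments gives $B_n'(v,v')=B_n(\kappa v,\kappa v')$ for $v,v'\in V$. If $f\in F(R,N)\cap V$, then $\kappa f-\Phi f\in z^\xi\cM_R\subseteq\rad B_n$. So the terms with $f,f'\in V$ vanish.

A vector $f\in F(R,N)\setminus V$ is a lay-off vector with $|f|=4^{-k}$ and $\Phi f=0$. There are $O(k)$ vectors $f'\in F(R,N)$, each with $|f'|=O(2^k)$, and the moments of $B_n'$ are $O(1)$. Hence the sum is $O(k^22^{-k})$.

(2) Suppose that $s<\xi$. By \eqref{old}, $f$ is a lay-off or an initial vector, so $z^cf$ only involves monomials of degree $s+c\in[\xi,2\xi)$. Thus $\|z^cf\|_1\le2^{2-k}|f|=O(2^{-k})$.

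Suppose that $f_{r,s+c}=f_{a+j}$ is a copy vector. Then $L\le a-\xi\le s<a$, and
\[\|z^cf\|_1=4^{-k}\|\sigma(z^ju_\rho)\|_1\le4^{-k}\|z^ju_\rho\|_1=O(4^{-k}).\]
These two cases concern $O(1)$ vectors, and for them we take $\beta(f)=0$. In all other cases $f$ and $f_{r,s+c}$ are lay-off vectors, of weights $\omega(j)$ and $\omega(j+c)\le2\omega(j)$ for some $j$, and we take $e(f)=0$.
\end{proof}

We fix such a $k$ and put $I=z^{a-\xi}\cP$. As $a\ge6\xi$, we have $I^3\subseteq z^N\cP$. The next lemma says that, after multiplication by an element of $I$, the form does not distinguish $u_r$ from a polynomial.

\begin{lemma}\label{substitute}
For $1\le r\le R$ there is $w_r\in I$ with $\deg w_r<N$ such that $p(u_r-w_r)\in\rad B_n'$ for every $p\in I$.
\end{lemma}

\begin{proof}
Since $b_{\rho\rho}(0)=1$, there is a largest $s_0\in[0,\xi)$ with $b_{\rho\rho}(s_0)\ne0$. We look for $w_r=\sum_{-\xi\le i<\xi}\delta_iz^{a+s_0-i}$. We need
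\[B_n'(z^{a+t}u_r,u_{r'})=B_n'(z^{a+t}w_r,u_{r'})\qquad(t\ge-\xi,\ r'\le R).\]
We have $a+t\ge\xi$, and the monomials of $z^{a+t}w_r$ have degree at least $2a-2\xi\ge a+\xi$. So both sides vanish if $r'\ge1$. For $r'=0$ the equation reads
\[b_{\rho r}(t)=\sum_{-\xi\le i<\xi}\delta_i\,b_{\rho\rho}(s_0+t-i).\]
Both sides vanish if $t\ge\xi$. For $-\xi\le t<\xi$ this is a triangular system with diagonal entries $b_{\rho\rho}(s_0)\neq0$.
\end{proof}

Put $w_0=1$, and let $\lambda:\cM_R\to\cP$ be the $\cP$-linear map with $\lambda u_r=w_r$.

\medskip
\textbf{The choice of the polynomials.}
Put $\eta_n=2^{-n}/\max_{j<\xi}\|z^j\|_1$ and consider the compact set
\[\cK_n=\Big\{y\in\cP:\ \deg y<2N,\ \ |y|\le n\Lambda_n\sum_{f\in F(R,N)}|\lambda f|,\ \ \|\pi_\xi y\|_1\ge\eta_n\Big\}.\]
Each $y\in\cK_n$ equals $z^iy_0$ with $i<\xi$ and $y_0$ invertible modulo $z^N$. Hence, for any $P\in\cP$, there is $p\in I$ with $\deg p<N$ and $\pi_N(py-z^aP)=0$.

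By compactness there is a finite list $(J_l,(p_{l,j})_{j\in J_l})$, $1\le l\le K$, with $J_l$ strongly Sidon, $p_{l,j}\in I$ and $\deg p_{l,j}<N$, which has the following property. For each of the first $n$ tasks $(J,(P_j))$ and each $y\in\cK_n$, there is $l$ such that
\begin{equation}\label{net}
J_l=J\quad\text{and}\quad\|\pi_N(p_{l,j}\,y-z^aP_j)\|_1<1/n\quad(j\in J).
\end{equation}
Let $q_1,\dots,q_K$ be given by Lemma \ref{sidon}(2).

\medskip
\textbf{Second half of step $n$.}
Let $k'$ be a large integer and put
\[\gamma=2^{-k'},\quad L'=k'N(2N+3),\quad\mu=2L',\quad\omega'(j)=\min\{\gamma^{-N-2},\gamma^{N+1}2^{j/N}\}.\]
Then $L'\ge7N$, and $\omega'(j)=\gamma^{-N-2}$ for $j\ge L'$. Define
\[C_n=\bigcup_l\mu q_lJ_l,\qquad\Sigma=C_n\cup(C_n+C_n),\qquad\xi_{n+1}=4\max C_n.\]
Let $\Gamma\subseteq\mu\mathbb Z$ be the set of finite sums of elements of $C_n$, including $0$.

For $c=\mu q_lj$ put $p_c=p_{l,j}$. Put also $p_0=1$, $p_{c+c'}=p_cp_{c'}$ for $c,c'\in C_n$, and $p_d=0$ for all other $d\in\Gamma$. This is unambiguous because $C_n$ is strongly Sidon. For the same reason, no sum of three or more elements of $C_n$ lies in $\Sigma$. Since $I^3\subseteq z^N\cP$, it follows that
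\begin{equation}\label{mult}
p_{d+d'}\equiv p_dp_{d'}\pmod{z^N}\qquad(d,d'\in\Gamma).
\end{equation}

The \emph{decomposition} of $s\ge0$ is $s=d+j$, where $d$ is the largest element of $\Gamma$ with $d\le s$. Put $g_{r,d,j}=z^j(z^du_r-p_dw_r)$. For $r\le R$ and $N\le s<\xi_{n+1}$, with decomposition $d+j$, define
\[
f_{r,s}=\begin{cases}
\gamma^{-j-1}g_{r,d,j}&\text{if }d\in\Sigma\text{ and }j<N\quad(\text{\emph{working vectors}}),\\
z^su_r/\omega'(j)&\text{otherwise}\quad(\text{lay-off vectors}).
\end{cases}
\]
Let $B_n''$ be the form whose moments at any $s\ge0$, with decomposition $d+j$, are
\[b''_{rr'}(s)=B_n'(p_dz^ju_r,u_{r'}).\]
It is a $\xi_{n+1}$-form, and we pass it to step $n+1$. The working vectors have degree less than $3\max C_n$, so \eqref{old} holds at step $n+1$.

Let $\Psi$ be the linear map that fixes $F(R,N)$ and annihilates all other basis vectors.

\begin{lemma}\label{second}
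The following hold if $k'$ is large enough.
\begin{enumerate}
\item $\sum_{f,f'\in F(R,\xi_{n+1})}|B_n''(f,f')-B_n'(\Psi f,\Psi f')|\le\eps_n$.
\item If $c$ is an old time, then \eqref{shift} holds for the vectors $f_{r,s}$ with $r\le R$ and $N\le s+c<\xi_{n+1}$. If $c\in C_n$, it holds for those with $r\le R$, $s\ge N$ and $s+c<\xi_{n+1}$.
\item If $c\in C_n$, then $\sum_{f\in F(R,N)}\|z^cf-p_c\lambda f\|_1\le\eps_n$.
\item For each of the first $n$ tasks $(J,(P_j))$ and each $y\in\cK_n$, there is $\nu\in\N$ such that $\nu J\subseteq C_n$ and $\|p_{\nu j}\,y-\pi_N(z^aP_j)\|_1\le2/n$ for $j\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Implied constants do not depend on $k'$. Note that $k'$ affects neither the family of polynomials $p_d$ nor the number of working vectors.

(1) Let $V$ be the span of the monomials $z^{d+j}u_r$ with $d\in\Gamma$, $j<L'$, $r\le R$, and put $\kappa(z^{d+j}u_r)=p_dz^ju_r$. By \eqref{mult} and $\mu=2L'$, we have $B_n''(v,v')=B_n'(\kappa v,\kappa v')$ on $V$.

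We claim that $\kappa f-\Psi f\in\rad B_n'$ for $f\in F(R,\xi_{n+1})\cap V$. This is clear on $F(R,N)$. For a new working vector, $\deg(z^jp_dw_r)<4N$, so $\kappa f=\gamma^{-j-1}z^jp_d(u_r-w_r)$. This is zero if $r=0$, and otherwise Lemma \ref{substitute} applies. For a new lay-off vector, either $j\ge N$ or $p_d=0$. The claim follows, and so the terms with $f,f'\in V$ vanish.

If $f\notin V$, then $|f|=\gamma^{N+2}$ and $\Psi f=0$. There are $O(k')$ vectors $f'$, each with $|f'|=O(\gamma^{-N-1})$, and the moments of $B_n''$ are $O(1)$. Hence the sum is $O(k'^2\gamma)$.

\smallskip
For the other assertions we first record three estimates. Let $d\in\Gamma$, $d\le3\max C_n$ and $j<7N$. By the definition of the weights,
\begin{equation}\label{small}
\|z^{d+j}u_r\|_1=O(\gamma^{N+1})\quad\text{if }j\ge N\text{ or }d\notin\Sigma\cup\{0\}.
\end{equation}
Now let $d\in\Sigma$ and $j<N$. Since $\deg(p_dw_r)<3N$, we get
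\begin{equation}\label{block}
\|z^{d+j}u_r\|_1=O(1),\qquad\|g_{r,d,i}\|_1=O(\gamma^{j+2})\quad\text{for }j<i<4N.
\end{equation}
Indeed, $z^{d+j}u_r=g_{r,d,j}+z^jp_dw_r$. Also, $\|g_{r,d,i}\|_1=\gamma^{i+1}$ if $i<N$, while \eqref{small} applies to all the monomials of $g_{r,d,i}$ if $N\le i<4N$.

\smallskip
(2) It is enough to obtain $e(f)=0$ for all but $O(1)$ vectors, and $\|e(f)\|_1=O(\gamma)$ for these. There are three cases.

\emph{Case 1: $s<N$.} Then $c$ is old and $s\ge2a$, so $f$ is a lay-off vector. By \eqref{small}, $\|z^cf\|_1=O(\gamma)$. We take $\beta(f)=0$.

\emph{Case 2: $f$ is a lay-off vector and $s\ge N$.} Let $s=d+j$ and $s+c=d'+j'$ be the decompositions. Then $j'\le j+c\le j+N$ if $c$ is old, and $j'\le j$ if $c\in C_n$. So if $f_{r,s+c}$ is a lay-off vector, its weight is at most twice that of $f$, and we take $e(f)=0$.

Suppose that $f_{r,s+c}$ is a working vector. If $j<L'$, then $(d',j')$ is $(d,j+c)$ or $(d+c,j)$. This forces $j<N$ and, by the strong Sidon property, $d\in\Sigma\cup\{0\}$, which is impossible in Case 2. Hence $j\ge L'$, and \eqref{block} gives $\|z^cf\|_1=O(\gamma^{N+2})$. We take $\beta(f)=0$.

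\emph{Case 3: $f=\gamma^{-j-1}g_{r,d,j}$ is a working vector.} If $c$ is old, then $z^cf=\gamma^{-j-1}g_{r,d,j+c}$ has norm $O(\gamma)$ by \eqref{block}, and we take $\beta(f)=0$. If $c\in C_n$, we use the identity
\[z^cg_{r,d,j}=z^j(z^{c+d}u_r-p_cp_dw_r)-p_dw_r\,g_{0,c,j}.\]
The polynomial $p_dw_r$ has no constant term and has degree less than $3N$. So the last term has norm $O(\gamma^{j+2})$ by \eqref{block}. If $d\in C_n$, the first term equals $\gamma^{j+1}f_{r,s+c}$, and we take $\beta(f)=1$. If $d\in C_n+C_n$, then $c+d\notin\Sigma$ and $p_cp_d\in z^N\cP$. The first term then has norm $O(\gamma^{N+1})$ by \eqref{small}, and we take $\beta(f)=0$.

\smallskip
(3) For $j<N$ we have $z^cz^ju_r-p_c\lambda(z^ju_r)=g_{r,c,j}$, whose norm is at most $\gamma$. Hence $\|z^cf-p_c\lambda f\|_1\le\gamma|f|$ for $f\in F(R,N)$.

(4) Take $\nu=\mu q_l$ with $l$ as in \eqref{net}. By \eqref{small}, the part of $p_{l,j}\,y$ of degree at least $N$ has norm $O(\gamma)$, uniformly on $\cK_n$.
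\end{proof}

We fix such a $k'$. This completes step $n$.

\section{The operator and its orbits}\label{orbits}

In this section we prove Theorem \ref{technical}. We embed $\cP$ in $X$, show that the operator and the form are bounded, and then find a large coordinate for each nonzero vector.

Let $X$ be admissible, with $Z$ and $(\zeta_i)$ as in the definition, and put $Z_i=\overline{\operatorname{span}}\{\zeta_l:l\ge i\}$. By uniform boundedness, some $\Lambda_0\ge1$ bounds the norms of the tail projections $Z\to Z_i$ and of all the functionals $\zeta_i^*$ and $\sum_{l\ge i}\zeta_l^*$.

Let $X_0$ be the $\ell_p$-sum (or $c_0$-sum) of countably infinitely many copies of $\K$ and of each $Z_i$. It is isomorphic to a complemented subspace of infinite codimension of $\ell_p(Z)$ (or $c_0(Z)$). So we may assume that $X=X_0\oplus_1W$, with $W$ separable and infinite dimensional. By Markushevich's theorem \cite[Section 1.f]{LT}, $W$ has a biorthogonal system $(v_n,v_n^*)_{n\ge1}$ such that the $v_n$ span a dense subspace and the $v_n^*$ separate points. We scale it so that $\|v_n\|=2^{-n}$. We run the construction of Section \ref{construction} with
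\[\Lambda_n=\max\{\Lambda_0,\|v_1^*\|,\dots,\|v_n^*\|\}.\]

For $r\ge1$, let $m(r,1)<m(r,2)<\cdots$ be the steps $m$ with $\rho_m=r$. For $j\ge0$, let $i(r,j)$ be the least $i$ with $\xi_{m(r,i)}>j$. Every $i$ equals $i(r,j)$ for infinitely many pairs $(r,j)$. Hence we can label the infinite dimensional summands of $X_0$ as $Z_{r,j}$, in such a way that $Z_{r,j}$ is a copy of $Z_{i(r,j)}$. We identify
\begin{itemize}
\item the copy vector $f_{a_m+j}$, where $m=m(r,i)$ and $j<\xi_m$, with $\zeta_i\in Z_{r,j}$;
\item the vector $f_{\xi_{n+1}-1}$ with $v_n$, for $n\ge1$;
\item the remaining $f_s$, which we call \emph{ordinary}, with the unit vectors of the one dimensional summands.
\end{itemize}
Then $\cP$ is a dense subspace of $X$, and $\|x\|\le\|x\|_1$ on $\cP$. The coordinates $x_s$ with respect to $(f_s)$ extend to bounded functionals that separate the points of $X$. Put
\[S_{r,j,n}(x)=\sum_{m\ge n,\ \rho_m=r,\ \xi_m>j}x_{a_m+j}.\]
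This series converges because the basis is summing, and
\begin{equation}\label{coord}
|S_{r,j,n}(x)|\le\Lambda_0\|x\|,\qquad|x_s|\le\Lambda_n\|x\|\quad(s<\xi_{n+1}).
\end{equation}
For $x\in X$ and $n\ge1$ we define two elements of $\cM_{R_n}$:
\begin{align*}
U_nx&=\sum_{s<\xi_n}x_sf_s+\sum_{r=1}^{R_n}\sum_{j<\xi_n}S_{r,j,n}(x)f_{r,j},\\
U_n'x&=\sum_{s<N_n}x_sf_s+\sum_{r=1}^{R_n}\sum_{j<N_n}S_{r,j,n+1}(x)f_{r,j}.
\end{align*}

For $n\ge1$, let $Q_n:\cM\to\cP$ be the linear map given by
\[Q_nf=\lambda_nf\quad(f\in F(R_n,N_n)),\qquad Q_nf_{a_m+j}=Q_nf_{\rho_m,j}\quad(m>n,\ j<\xi_m),\]
and $Q_nf=0$ for the other basis vectors. On $\cP$ it coincides with $\lambda_nU_n'$, and this formula extends it to a bounded finite rank operator on $X$. For $c\in C_n$ and $x\in\cM$ put
\[E_cx=z^cx-p_cQ_nx.\]
For $n=0$, that is $c=1$, put $E_1x=zx$.

\begin{proposition}\label{bounded}
The maps $E_c|_\cP$, $c\in\bigcup_{n\ge0}C_n$, extend to uniformly bounded operators on $X$. Moreover, $\max_{c\in C_n}\|E_cx\|\to0$ for every $x\in X$.
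\end{proposition}

\begin{proof}
Fix $c\in C_n$. Let $f=f_{r,s}$ be any basis vector other than a copy vector of a step $m>n$. We write $E_cf=\beta(f)f_{r,s+c}+e(f)$ as follows.

If $n\ge1$ and $f\in F(R_n,N_n)$, we take $\beta(f)=0$ and use Lemma \ref{second}(3). Otherwise $E_cf=z^cf$. If $r\ge1$ and $s+c<t_r$, then $z^cf=f_{r,s+c}$ and we take $e(f)=0$. In the remaining cases $\xi_m\le s+c<\xi_{m+1}$ for some $m\ge\max\{n,1\}$ with $r\le R_m$, and we use Lemma \ref{first}(2) or Lemma \ref{second}(2) at step $m$.

Thus $0\le\beta(f)\le2$. If $\beta(f)\ne0$, then
\begin{equation}\label{nocross}
f_{r,s+c}\text{ is not a copy vector, and }\xi_m\notin(s,s+c]\text{ whenever }R_m\ge r.
\end{equation}
Put $\Lambda(f)=\Lambda_m$, where $m\ge1$ is least with $s<\xi_{m+1}$. The errors coming from step $m$ concern vectors of degree less than $\xi_{m+1}$, so
\begin{equation}\label{nuclear}
\sum_f\Lambda(f)\|e(f)\|_1\le\sum_{m\ge1}3\Lambda_m\eps_m\le3.
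\end{equation}

For a copy vector of a step $m>n$, the definition of $Q_n$ gives $E_cf_{a_m+j}=\sigma_m(E_cf_{\rho_m,j})$. Also $\sigma_mf_{\rho_m,j+c}=f_{a_m+j+c}$, because $j+c<2\xi_m$. By \eqref{shape}, for $r\ge1$ we have $e(f_{r,j})=\delta_{r,j}f_{r,j+c}+e_{r,j}$, with $e_{r,j}\in\cP$ and $|\delta_{r,j}|+\|e_{r,j}\|_1=\|e(f_{r,j})\|_1$. Hence, for $x\in\cP$,
\begin{align*}
E_cx={}&\sum_sx_s\big(\beta(f_s)f_{s+c}+e(f_s)\big)\\
&+\sum_{r\ge1,\,j\ge0}\Big(\big(\beta(f_{r,j})+\delta_{r,j}\big)x^{r,j}+S_{r,j,n+1}(x)e_{r,j}\Big).
\end{align*}
Here the first sum omits the copy vectors of the steps $m>n$, and
\[x^{r,j}=\sum_{m>n,\ \rho_m=r,\ \xi_m>j}x_{a_m+j}f_{a_m+j+c}.\]

Since $\xi_{m+1}>2\xi_m$, every term of $x^{r,j}$, except perhaps the first, satisfies $j+c<\xi_m$. The sum of the terms that do is a tail of the $Z_{r,j}$-component of $x$, placed in $Z_{r,j+c}$. So $\|x^{r,j}\|\le2\Lambda_0\|x\|$. By \eqref{coord} and \eqref{nuclear}, the terms involving $e(f_s)$, $\delta_{r,j}$ and $e_{r,j}$ have total norm at most $6\|x\|$.

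It remains to bound the terms involving $\beta$, for which we use \eqref{nocross}. If $r\ge1$ and $\beta(f_{r,j})\ne0$, then $x^{r,j}$ has no exceptional first term. If $\beta(f_s)\ne0$, then $f_s$ is ordinary, and $f_{s+c}$ is either ordinary or some $v_m$. The terms that land in $W$ have total norm at most $2\|x\|\sum_m\|v_m\|=2\|x\|$. The others send distinct summands of $X_0$ into distinct summands, by maps of norm at most $2\Lambda_0$. Therefore $\|E_c\|\le8+2\Lambda_0$.

Finally, Lemma \ref{second}(3) gives $\|E_cf_s\|\le\eps_n$ for $c\in C_n$ and $s<N_n$. The last assertion follows by density.
\end{proof}

We define $T=E_1$, the extension to $X$ of multiplication by $z$. By density,
\begin{equation}\label{power}
T^cx=p_cQ_nx+E_cx\qquad(x\in X,\ c\in C_n,\ n\ge1).
\end{equation}

\begin{proposition}\label{form}
There is a bounded bilinear form $B$ on $X$ with $B(1,1)=1$ and $B(Tx,y)=B(x,Ty)$.
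\end{proposition}

\begin{proof}
Let $x,y\in\cP$. The maps $\Phi,\Psi$ of step $n$ satisfy $\Phi U_n'=U_n$ and $\Psi U_{n+1}=U_n'$. The form $B_{n+1}$ extends $B_n''$, and any initial vectors added at step $n+1$ lie in its radical. So Lemmas \ref{first}(1) and \ref{second}(1), together with \eqref{coord}, give
\[|B_{n+1}(U_{n+1}x,U_{n+1}y)-B_n(U_nx,U_ny)|\le2\eps_n\Lambda_n^2\|x\|\|y\|=2^{1-n}\|x\|\|y\|.\]
Moreover $B_1(U_1x,U_1y)=x_0y_0$, and $U_nx=x$, $U_ny=y$ for large $n$. Hence $B(x,y)=\lim_nB_n(x,y)$ exists and $|B(x,y)|\le3\|x\|\|y\|$. The identities $B_n(1,1)=1$ and $B_n(zx,y)=B_n(x,zy)$ pass to the limit, and $B$ extends to $X$ by density.
\end{proof}

The next proposition plays the role of Read's large coordinate lemma.

\begin{proposition}\label{large}
Let $x\in X\setminus\{0\}$ and $r\ge1$. Then $Q_nx\in\cK_n$ for infinitely many $n$ with $\rho_n=r$.
\end{proposition}

\begin{proof}
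We have $\deg Q_nx<2N_n$. By \eqref{coord}, the bound on $|Q_nx|$ required in $\cK_n$ holds once $n\ge\|x\|$. So if the statement fails, there is $n_0$ such that
\begin{equation}\label{fail}
\|\pi_{\xi_n}Q_nx\|_1<\eta_n\qquad(n\ge n_0,\ \rho_n=r).
\end{equation}
At step $n$, the polynomials $z^{a_n}$ and $w_{r'}$, $r'\ge1$, are divisible by $z^{\xi_n}$. Hence, with the notation of \eqref{shape},
\begin{equation}\label{low}
\pi_{\xi_n}Q_nx=\sum_{s<\xi_n}x_sf_s+\sum_{r'=1}^{R_n}\sum_{j<\xi_n}S_{r',j,n}(x)\,h_{r',j}.
\end{equation}

Let $f_t$ be a copy vector of step $l$. We determine which $h_{r',j}$, $r'\ge1$, can have a nonzero coordinate on $f_t$. For a lay-off vector, $h_{r',j}=0$. For a working vector of step $m$, $h_{r',j}$ is a multiple of some $z^ip_dw_{r'}$, whose monomials have degrees in $[2a_m-2\xi_m,4N_m)$. This interval lies in $[a_m+\xi_m,\mu_m)$, where all the $f_s$ are lay-off vectors. So the coordinate on $f_t$ is zero. For an initial vector, $h_{r',j}=-r'z^j$ with $j<t_{r'}$, and if $r'\le R_l$ then $t_{r'}\le\xi_l<t$. Thus \emph{only initial vectors with $r'>R_l$ contribute}.

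First let $l\ge n_0$ with $\rho_l>r$, and put $n=l+\rho_l-r$. Then $n>l$, $\rho_n=r$ and $R_n=R_l$. So the double sum in \eqref{low} has no coordinates on the copy vectors of step $l$, and \eqref{fail} yields
\begin{equation}\label{high}
\sum_{j<\xi_l}|x_{a_l+j}|\le\eta_n\le\eta_l\qquad(l\ge n_0,\ \rho_l>r).
\end{equation}

Next let $f_t$ be a copy vector of any step $l$ with $R_l\ge r$. Take $n>\max\{l,n_0\}$ with $\rho_n=r$. Only indices $r'$ with $r<r'\le R_n\le n$ contribute to the coordinate on $f_t$ of the double sum. By \eqref{fail}, \eqref{low} and \eqref{high},
\[|x_t|\le\eta_n+n\max_{j<\xi_n}\|z^j\|_1\sum_{m\ge n}\eta_m\le\eta_n+n2^{1-n}.\]
Letting $n\to\infty$, we get $x_t=0$.

Consequently, all the $S_{r',j,n}(x)$ vanish when $R_n\ge r$. Now \eqref{fail} and \eqref{low} give $\sum_{s<\xi_n}|x_s|<\eta_n$ for infinitely many $n$. So every coordinate of $x$ is zero, a contradiction.
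\end{proof}

\begin{proof}[Proof of Theorem \ref{technical}]
Assertion (1) is Proposition \ref{form}. For (2), let $x\ne0$, let $(J,(P_j))$ be a task and let $r\ge1$. By Proposition \ref{large}, there are arbitrarily large $n$ with $\rho_n=r$ and $Q_nx\in\cK_n$. For large $n$ the task is among the first $n$ and $\deg P_j<\xi_n$, so $\pi_{N_n}(z^{a_n}P_j)=z^{a_n}P_j$. By \eqref{return},
\[\|z^{a_n}P_j-P_j\|=\frac1r\|P_j(T)f_{a_n}\|\le\frac{\|P_j(T)\|}{r}.\]
Lemma \ref{second}(4) and \eqref{power} now provide $\nu\in\N$ such that
\[\|T^{\nu j}x-P_j\|\le\max_{c\in C_n}\|E_cx\|+\frac2n+\frac{\|P_j(T)\|}{r}\qquad(j\in J).\]
By Proposition \ref{bounded}, the right side is as small as we wish if we choose first $r$ and then $n$ large. For fixed $J$, the tuples $(P_j)$ that occur in tasks are dense in $X^J$. Hence $x$ is disjoint hypercyclic for $\{T^j:j\in J\}$.
\end{proof}

\section{Disjoint hypercyclicity of the powers and Sidon sets}\label{disjoint}

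We now answer Question B. We also show that the operator has the property obtained on $\ell_1$ in \cite[Theorem 3.4]{Car}.

\begin{theorem}\label{powers}
Let $T$ be the operator of Theorem \ref{technical} and let $J\subseteq\N$ be finite and nonempty.
\begin{enumerate}
\item $J$ is Sidon if and only if there is an integer $M\ge0$ such that every nonzero vector is disjoint hypercyclic for $\{T^{M+j}:j\in J\}$. In that case any $M>2\max J$ will do.
\item $J\cup\{0\}$ is Sidon if and only if $\{T^j:j\in J\}$ is disjoint hypercyclic.
\end{enumerate}
\end{theorem}

\begin{proof}
The operator is not weakly mixing, and subsets and translates of Sidon sets are Sidon. So Theorem \ref{cardeccia} shows that the Sidon condition is necessary in both statements. Its sufficiency in (1) follows from Lemma \ref{sidon}(1) and Theorem \ref{technical}.

Suppose that $J\cup\{0\}$ is Sidon. Take $M>2\max J$, so that $M+(J\cup\{0\})$ is strongly Sidon, and take $x\ne0$. Given nonempty open sets $U$ and $V_j$, $j\in J$, there is $\nu$ with $y=T^{M\nu}x\in U$ and $T^{j\nu}y\in V_j$ for all $j\in J$. Thus the open set $\bigcup_\nu\bigcap_{j\in J}T^{-j\nu}(V_j)$ is dense. Letting the $V_j$ run through a countable base, Baire's theorem gives a disjoint hypercyclic vector.
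\end{proof}

The proof of \cite[Theorem 4.3]{Car} uses only property (2). Hence $T\oplus T^2\oplus\dots\oplus T^n$ is hypercyclic for every $n$, although $T\oplus T$ is not cyclic.

We close with a problem that our method leaves open.

\medskip
\textbf{Question.} Does Theorem \ref{main} hold on a reflexive space, for instance on Hilbert space?

\begin{remark}
A Hilbert space operator for which every nonzero vector is cyclic has recently been reported; see the introduction of \cite{Conv}. We make no use of it. Our proof needs the functionals $S_{r,j,n}$ to be bounded, and a space with a summing basis is never reflexive.
\end{remark}

\end{document}
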